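\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[Endemic equilibria of a diffusive SIS model]
{On the endemic equilibria of a diffusive SIS model with mass action
and birth-death effect: a short proof of the asymptotic profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with an SIS reaction-diffusion model with mass action
incidence and linear recruitment. Li, Peng and Wang showed that, as the
movement rate of the susceptible population tends to zero, its endemic
equilibria converge uniformly along subsequences to a profile in which the
disease is present everywhere. We give a short proof of this theorem under the
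original hypotheses. It rests on one comparison estimate and one application of
elliptic compactness, and needs no Harnack inequality, auxiliary boundary value
problem or singular perturbation lemma. We also give direct proofs of the
companion theorem on slow movement of the infected population and of the
existence of endemic equilibria.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kermack and McKendrick \cite{KM}, the rate of new infections
in a population has often been modeled by the \emph{mass action} term
$\beta SI$, where $S$ and $I$ are the densities of susceptible and infected
individuals. In a heterogeneous habitat one may ask whether a disease can be
removed by slowing down one of these two groups. For SIS
(susceptible-infected-susceptible) reaction-diffusion models with a fixed total
population, this question was studied by Allen et al.\ \cite{ABLN} under
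standard incidence and by Wu and Zou \cite{WZ} under mass action. In both
settings the infection can disappear when the susceptible individuals move
slowly.

Li, Peng and Wang \cite{LPW} added births and deaths, arriving at the system
\begin{equation}\label{model}
\left\{\begin{array}{ll}
S_t-d_S\Delta S=\Lambda(x)-S-\beta(x)SI+\gamma(x)I,&x\in\Omega,\ t>0,\\
I_t-d_I\Delta I=\beta(x)SI-[\gamma(x)+\mu(x)]I,&x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $\Omega\subset\mathbb R^m$ ($m\ge1$) is a bounded domain with smooth
boundary and outer unit normal $\nu$, and the constants $d_S,d_I>0$ are the
movement rates. The recruitment, transmission, recovery and death rates
$\Lambda,\beta,\gamma,\mu$ are positive H\"older continuous functions on $\Ob$.
An \emph{endemic equilibrium} (EE) is a pair of positive functions
$S,I\in C^2(\Ob)$ solving
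\begin{equation}\label{ss}
\left\{\begin{array}{ll}
-d_S\Delta S=\Lambda-S-\beta SI+\gamma I,&x\in\Omega,\\
-d_I\Delta I=(\beta S-\gamma-\mu)I,&x\in\Omega,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega.
\end{array}\right.
\end{equation}

The main theorem of that paper, \cite[Theorem 3.1]{LPW}, describes the limits of
EE as $d_S\to0$ and shows that the disease now survives on the whole habitat.
Its companion \cite[Theorem 3.2]{LPW} treats $d_I\to0$ on an interval. The
latter limit was subsequently described in detail, for constant $\Lambda$, by
Peng, Wang, Zhang and Zhou \cite{PWZZ}. Peng, Salako and Wu \cite{PSW} studied
it in every dimension, with convergence in a weak sense. They also extended the
theorem on $d_S\to0$ to the incidence $\beta S^qI$
\cite[Theorem 2.2(i)]{PSW}, referring to \cite{LPW} for the argument. That
argument is the only earlier proof known to us. It uses a Harnack inequality to
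separate two cases, and in each case encloses $S$ between the solutions of two
singularly perturbed problems, whose limits are found by the method of
\cite[Lemma 2.4]{DPW}.

Our goal is a simpler proof of this theorem, which is Theorem \ref{th-ds} below.
There are two changes. First, we write $I$ from the outset as an amplitude times
a function with maximum one. The second factor is compact, and this fact alone
turns the $L^1$ bound for $I$ into a bound for the amplitude. Second, we
estimate $S$ by a single inequality, valid for every $I\ge0$, which gives both
its bounds and its convergence. The limit can therefore be taken once, before
one knows whether the amplitude vanishes.

Several ingredients come from earlier work. The mass identity \eqref{mass} is
in \cite{LPW}. So are the normalization of $I$ and the eigenvalue argument that
ends our proof, which are used there in the case $I\to0$. The bounds
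\eqref{Sbound} are those of \cite[Lemma 3.2]{PSW}. The maximum principle in
Lemma \ref{comp} is well known; see \cite[Proposition 2.2]{LN} and
\cite[Lemma 3.1]{PSW}. Combining a contraction estimate with a density argument
is the classical way to prove convergence of resolvents in the Hille--Yosida
theorem \cite[Section 1.3]{Pazy}. None of these sources is needed to read the
proofs, which quote only textbook results.

Section \ref{sec2} contains the comparison estimate and lists the linear theory
we use. In Section \ref{sec3} we prove the main theorem and then, as
complements, the theorem on $d_I\to0$ and the existence of EE. Section
\ref{sec4} compares the proofs with the original ones.

Throughout, $\|\cdot\|$ is the maximum norm on $\Ob$, and
\[
X=\{w\in C^2(\Ob):\ \partial_\nu w=0\ \text{on }\partial\Omega\}.
\]

\section{Properties of solutions to \eqref{ss}}\label{sec2}

\subsection{A comparison estimate and uniform bounds}

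For $I\ge0$, the first equation of \eqref{ss} can be written as
\begin{equation}\label{Seq}
S-F(I)=\frac{d_S\Delta S}{1+\beta I},
\qquad\text{where}\quad F(I)=\frac{\Lambda+\gamma I}{1+\beta I}.
\end{equation}

\begin{lemma}\label{comp}
Let $0\le I\in C(\Ob)$ and let $S\in X$ satisfy \eqref{Seq}. Then
\begin{equation}\label{key}
\|S-\psi\|\le\|F(I)-\psi\|+d_S\|\Delta\psi\|,\qquad\forall\,\psi\in X.
\end{equation}
\end{lemma}

\begin{proof}
Choose $x_0\in\Ob$ and $\sigma=\pm1$ such that $w=\sigma(S-\psi)$ attains the
value $\|S-\psi\|$ at $x_0$. Then $x_0$ is a maximum point of $w$, and
$\Delta w(x_0)\le0$. This holds also if $x_0\in\partial\Omega$. Indeed, the
normal and tangential derivatives of $w$ then vanish at $x_0$, so Taylor's
formula gives $e\cdot D^2w(x_0)e\le0$ whenever $e\cdot\nu<0$, and hence for all
$e$ by evenness and continuity. Thus, at $x_0$,
\[
\|S-\psi\|=\sigma(F(I)-\psi)+\frac{d_S(\Delta w+\sigma\Delta\psi)}{1+\beta I}
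\le\|F(I)-\psi\|+d_S\|\Delta\psi\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{dense}
The space $X$ is dense in $C(\Ob)$.
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth function on $\Ob$ equal to
$-\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, so that
$\rho=0$ and $\nabla\rho=\nu$ on $\partial\Omega$. For a polynomial $P$, the
functions $P-j^{-1}(\nabla P\cdot\nabla\rho)\sin(j\rho)$ belong to $X$ and tend
to $P$ uniformly as $j\to\infty$. Now apply the Weierstrass theorem.
\end{proof}

Fix constants $0<a\le b$ such that $\Lambda$ and $\gamma/\beta$ take their
values in $[a,b]$. At each point $F(I)$ is a convex combination of $\Lambda$ and
$\gamma/\beta$, so \eqref{key} with $\psi=(a+b)/2$ gives
\begin{equation}\label{Sbound}
a\le S\le b\quad\text{on }\Ob.
\end{equation}
For an EE, integrating the sum of the two equations in \eqref{ss} also gives
\begin{equation}\label{mass}
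\int_\Omega(S+\mu I)\,dx=\int_\Omega\Lambda\,dx.
\end{equation}

\subsection{Linear theory and the principal eigenvalue}

We use the following standard facts; see \cite{ADN,GT}.

\begin{enumerate}
\item[(L1)] Let $m<p<\infty$. If $w_n\in X$ and $\|w_n\|+\|\Delta w_n\|$ is
bounded, then $w_n$ is bounded in $W^{2,p}(\Omega)$. Hence a subsequence
converges weakly in $W^{2,p}(\Omega)$ and strongly in $C^1(\Ob)$.

\item[(L2)] For H\"older continuous $c>0$ and $f$ on $\Ob$, the Neumann problem
for $-\Delta w+cw=f$ has a unique weak solution, and it lies in $X$. In
particular, if $w\in W^{2,p}(\Omega)$ with $p>m$, $\partial_\nu w=0$ and
$\Delta w$ is H\"older continuous on $\Ob$, then $w\in X$.

\item[(L3)] If $w\in X$, $w\ge0$, $w\not\equiv0$ and $\Delta w\le Cw$ for some
constant $C$, then $w>0$ on $\Ob$ (the strong maximum principle and Hopf's
lemma).
\end{enumerate}

For a H\"older continuous function $g$, the problem
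\begin{equation}\label{eig}
d_I\Delta\phi+(\beta g-\gamma-\mu)\phi+\lambda\phi=0,\qquad\phi\in X,
\end{equation}
has exactly one eigenvalue with a positive eigenfunction. This \emph{principal
eigenvalue} is simple and is given by
\begin{equation}\label{ray}
\lambda(g)=\min\Big\{\int_\Omega\big[d_I|\nabla\varphi|^2
-(\beta g-\gamma-\mu)\varphi^2\big]dx:\ \varphi\in H^1(\Omega),\
\int_\Omega\varphi^2dx=1\Big\}.
\end{equation}
Let $\tilde S\in X$ solve $-d_S\Delta\tilde S=\Lambda-\tilde S$, so that
$(\tilde S,0)$ is the disease-free equilibrium of \eqref{model}. As in
\cite{LPW}, we write
\[
\lambda_0=\lambda(\Lambda),\qquad\lambda^*=\lambda(\tilde S).
\]

\section{Asymptotic profile of EE}\label{sec3}

\subsection{The case of small $d_S$}

The following is \cite[Theorem 3.1]{LPW}.

\begin{theorem}\label{th-ds}
Fix $d_I>0$ and suppose that $\lambda_0<0$. Let $(S_n,I_n)$ be any positive
solutions of \eqref{ss} with $d_S=d_n\to0$. Then, along a subsequence,
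\[
(S_n,I_n)\to(\underline S,\underline I)\quad\text{uniformly on }\Ob,
\qquad\text{where}\quad
\underline S=\frac{\Lambda+\gamma\underline I}{1+\beta\underline I},
\]
and $\underline I\in C^2(\Ob)$ is positive on $\Ob$ and solves
\begin{equation}\label{limit}
-d_I\Delta\underline I=(\beta\underline S-\gamma-\mu)\underline I,\ x\in\Omega;
\qquad\partial_\nu\underline I=0,\ x\in\partial\Omega.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: The limit of $I_n$.}
Write $I_n=k_nu_n$ with $k_n=\|I_n\|$. Then $\|u_n\|=1$ and
\begin{equation}\label{un}
-d_I\Delta u_n=(\beta S_n-\gamma-\mu)u_n.
\end{equation}
The right-hand side is bounded by virtue of \eqref{Sbound}. By (L1), along a
subsequence $u_n\to u$ weakly in $W^{2,p}(\Omega)$ and strongly in $C^1(\Ob)$,
where $u\ge0$ and $\|u\|=1$. Using \eqref{mass}, we have
\[
k_n\int_\Omega\mu u_n\,dx\le\int_\Omega\Lambda\,dx,
\qquad\text{while}\quad
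\int_\Omega\mu u_n\,dx\to\int_\Omega\mu u\,dx>0.
\]
So we may assume that $k_n\to k\in[0,\infty)$. Then $I_n\to\underline I:=ku$ in
$C^1(\Ob)$.

\textbf{Step 2: The limit of $S_n$.}
By Step 1, $F(I_n)\to\underline S:=F(\underline I)$ uniformly. For each fixed
$\psi\in X$, \eqref{key} and the triangle inequality yield
\[
\limsup_{n\to\infty}\|S_n-\underline S\|\le2\|\underline S-\psi\|.
\]
Hence $S_n\to\underline S$ uniformly, by Lemma \ref{dense}.

\textbf{Step 3: Positivity.}
Letting $n\to\infty$ in \eqref{un}, we obtain
\begin{equation}\label{u}
-d_I\Delta u=(\beta\underline S-\gamma-\mu)u,\ x\in\Omega;
\qquad\partial_\nu u=0,\ x\in\partial\Omega.
\end{equation}
Since $\underline S=F(ku)$ is H\"older continuous, $u\in X$ by (L2), and $u>0$ on
$\Ob$ by (L3). Thus $\lambda(\underline S)=0$. If $k=0$, then
$\underline S=F(0)=\Lambda$ and so $\lambda_0=0$, contrary to the hypothesis.
Therefore $\underline I=ku>0$ on $\Ob$, and \eqref{limit} is \eqref{u} multiplied
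by $k$.
\end{proof}

\subsection{The case of small $d_I$}

We turn to \cite[Theorem 3.2]{LPW}. Here the total infected population can be
bounded below directly in terms of $\lambda^*$.

\begin{theorem}\label{th-di}
Let $\Omega=(0,1)$, fix $d_S>0$, and suppose that $\beta\tilde S>\gamma+\mu$ at
some point of $[0,1]$. Let $(S_n,I_n)$ be any positive solutions of \eqref{ss}
with $d_I=d_n\to0$. Then, along a subsequence, $S_n$ converges uniformly on
$[0,1]$ to a positive continuous function $S_0$, and $\int_0^1I_n\,dx$ converges
to a positive constant $I_0$.
\end{theorem}

\begin{proof}
For any EE $(S,I)$, the function $z=\tilde S-S\in X$ solves
$-d_Sz''+z=(\beta S-\gamma)I$. With $\kappa=d_S^{-1/2}$, the Green function of
this problem is
\[
G(x,y)=\frac{\kappa}{\sinh\kappa}\,
\cosh\big(\kappa\min\{x,y\}\big)\cosh\big(\kappa-\kappa\max\{x,y\}\big).
\]
It is bounded and Lipschitz continuous, so \eqref{Sbound} gives
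\begin{equation}\label{z}
\|z\|+\|z'\|\le C\int_0^1I\,dx
\end{equation}
with $C$ independent of $d_I$. By \eqref{mass}, \eqref{Sbound} and the
Arzel\`a--Ascoli theorem, along a subsequence $S_n\to S_0\ge a$ uniformly and
$\int_0^1I_n\,dx\to I_0\in[0,\infty)$.

Let $\phi>0$ be a principal eigenfunction of \eqref{eig} with $g=\tilde S$.
Multiplying the $I$-equation by $\phi$ and integrating by parts, we find
$\int_0^1(\beta z+\lambda^*)I\phi\,dx=0$. Together with \eqref{z}, this implies
\begin{equation}\label{lower}
|\lambda^*|\le\|\beta z\|\le C\|\beta\|\int_0^1I\,dx.
\end{equation}
Finally, a fixed test function in \eqref{ray} supported where
$\beta\tilde S>\gamma+\mu$ shows that
\begin{equation}\label{neg}
\limsup_{d_I\to0}\lambda^*<0.
\end{equation}
By \eqref{lower} and \eqref{neg}, $I_0>0$.
\end{proof}

\subsection{Existence of EE}

The two theorems concern arbitrary EE, and their proofs do not use an existence
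result. For completeness we show, by an elliptic argument, that their
hypotheses do provide EE.

\begin{proposition}\label{exist}
If $\lambda^*<0$, then \eqref{ss} has a positive solution. This is the case for
all small $d_S$ under the hypothesis of Theorem \ref{th-ds}, and for all small
$d_I$ under that of Theorem \ref{th-di}.
\end{proposition}

\begin{proof}
Let $K$ be the cone of nonnegative functions in $C^1(\Ob)$. Given $I\in K$, let
$S\in X$ solve the linear equation \eqref{Seq}. Put $\lambda=\lambda(S)$, let
$\phi$ be the principal eigenfunction with $\int_\Omega\mu\phi\,dx=1$, and define
\[
T(I)=k\phi,\qquad k=\max\Big\{0,\ \int_\Omega(\Lambda-S)\,dx-\lambda\Big\}.
\]
By \eqref{Sbound} and \eqref{ray}, we have $k\le C$ and $|\Delta\phi|\le C\phi$
with $C$ independent of $I$. Step 1 of the proof of Theorem \ref{th-ds} used
only that $|\Delta I_n|\le CI_n$ and that $\int_\Omega\mu I_n\,dx$ is bounded. It
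thus applies to any sequence of these $\phi$, and $T(K)$ is relatively compact
in $K$.

The map $T$ is continuous. Indeed, if $I_n\to I$ in $K$, then
\[
(-d_S\Delta+1+\beta I_n)(S_n-S)=(\gamma-\beta S)(I_n-I),
\]
so $\|S_n-S\|\to0$ by the maximum principle, and $\lambda(S_n)\to\lambda(S)$ by
\eqref{ray}. Every $C^1$ limit point of $\phi_n$ is then a normalized
eigenfunction for $\lambda(S)$, and equals $\phi$ by simplicity.

Schauder's fixed point theorem now gives $I\in K$ with $I=k\phi$. If $k=0$, then
$S=\tilde S$ and $\int_\Omega(\Lambda-S)\,dx=0$, whence $k=-\lambda^*>0$, which
is absurd. So $k>0$, and integrating the equations for $S$ and $\phi$ yields
\[
k+\lambda=\int_\Omega(\Lambda-S)\,dx=\int_\Omega(\beta S-\gamma)I\,dx
=\int_\Omega(\mu-\lambda)I\,dx=k-\lambda\int_\Omega I\,dx.
\]
Hence $\lambda=0$, and $(S,I)$ is an EE.

As $d_S\to0$, Lemma \ref{comp} with $I=0$ and Lemma \ref{dense} give
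$\|\tilde S-\Lambda\|\to0$, so that $\lambda^*\to\lambda_0$ by \eqref{ray}. This
and \eqref{neg} prove the last assertion.
\end{proof}

\section{Summary and Discussion}\label{sec4}

\subsection{Summary of results}

Both asymptotic profile theorems of \cite{LPW} have been recovered with their
original hypotheses and conclusions. In particular, Theorem \ref{th-ds} holds in
every dimension for H\"older continuous coefficients, with convergence up to the
boundary. In epidemiological terms, when $\lambda_0<0$ the endemic equilibria
stay bounded away from zero throughout the habitat however slowly the
susceptible individuals move. The results of \cite{LPW} on the time-dependent
problem \eqref{model} are neither used nor reproved here.

\subsection{Comparison with the earlier proofs}

For the main theorem there are three savings.

\begin{itemize}
\item In \cite{LPW}, a Harnack inequality up to the boundary bounds $I$ and shows
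that its limit is either zero or positive. Here both facts come from the
convergence of $u_n$ and the strong maximum principle.

\item In \cite{LPW}, the limit of $S$ is computed twice, through four auxiliary
boundary value problems whose singular limits are obtained by reference to
\cite{DPW}. Here it is computed once, from Lemmas \ref{comp} and \ref{dense},
whose proofs use only calculus and the Weierstrass theorem.

\item In \cite{LPW}, elliptic compactness is applied to $I_n$ and then again to
$I_n/\|I_n\|$. Here it is applied only to the latter.
\end{itemize}

For Theorem \ref{th-di}, the estimates \eqref{z} and \eqref{lower} replace
elliptic $L^1$ theory, the identification of $S_0$ under the assumption $I_0=0$,
and the small diffusion limit of principal eigenvalues with varying potentials.
Finally, the existence of EE is derived in \cite{LPW} from bounds for the
parabolic flow and the persistence theory of Magal and Zhao \cite{MZ}, whereas
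Proposition \ref{exist} needs only linear elliptic theory and Schauder's theorem.

\end{document}
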